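\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\H{{\mathbb H}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\G{{\Gamma}}
\def\g{{\gamma}}
\def\ee{{\varepsilon}}
\def\SL{\text{\rm SL}}
\def\PSL{\text{\rm PSL}}
\def\dist{\operatorname{dist}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\lqs{\leqslant}
\def\gqs{\geqslant}
\def\e{\mathbf{e}}
\def\ca{{\mathfrak a}}
\def\cb{{\mathfrak b}}
\def\cc{{\mathfrak c}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{adef}{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
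\numberwithin{equation}{section}

\title{The number of terms in the Kloosterman sums of a Fuchsian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical Kloosterman sum of modulus $C$ has at most $C$ terms. For a general Fuchsian group of the first kind, discreteness gives only $O(C^2)$ terms, and Good's spectral theory of 1983 gives $O(C^{4/3})$. In this paper we obtain $O(C^{1+\ee})$ for every such group, arithmetic or not. For the other eight families of Good's generalized Kloosterman sums, which include those in the hyperbolic Fourier coefficients of Poincar\'e series, we lower the exponent from $2/3$ to $\ee$. Both exponents are best possible. It follows that Weil's bound holds in mean square at each individual modulus, and that multiplicities in the orthospectrum of any hyperbolic surface of finite area grow subexponentially.
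\end{abstract}

\section{Introduction}

Let $\G\subset \SL_2(\R)$ be a Fuchsian group of the first kind, so that the quotient $\G\backslash\H$ of the upper half plane has finite area. The Fourier coefficients of the Poincar\'e series of $\G$ are infinite series of Kloosterman sums. For $\G=\SL_2(\Z)$ these sums are
\begin{equation}\label{classical}
S(m,n;C)=\sum_{ad\equiv 1 \bmod C}\e\left(\frac{ma+nd}{C}\right) \qquad (\e(z):=e^{2\pi i z}).
\end{equation}
There are at most $C$ terms in \eqref{classical}, and Weil's bound \cite{We48} says that the sum is $O(C^{1/2+\ee})$ for fixed $m,n\neq 0$.

For a general group even the first of these facts is unclear. The matrix entries may be transcendental, or algebraic numbers that are dense in $\R$, and a count of residue classes is of little help. Discreteness of $\G$ only shows that the fractions $a/C$ are $\gg C^{-2}$ apart. This allows about $C^2$ terms, the order of the total number of terms for all moduli up to $C$.

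The same difficulty arises for expansions along closed geodesics and at points of $\H$. Good \cite{G83} attached a Kloosterman sum to each of the nine combinations of parabolic, hyperbolic and elliptic type. O'Sullivan and Taylor \cite{OT} expressed the hyperbolic Fourier coefficients of holomorphic Poincar\'e series through these sums, and bounded the numbers of terms by spacing arguments in \cite[Sects. 3.3, 4.3, 8.3]{OT}. Better bounds follow from Good's asymptotic formula for sums of Kloosterman sums \cite[Thm. 4]{G83}, since no jump of a counting function can exceed the order of its error term. We know of no published improvement on Good's exponents that is valid for all $\G$. In this paper we find the best possible ones.

\begin{center}
\begin{tabular}{l|ccc}
type of sum & spacing \cite{OT} & spectral theory \cite{G83} & this paper\\ \hline
parabolic/parabolic & $C^2$ & $C^{4/3}$ & $C^{1+\ee}$\\
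hyperbolic/parabolic & $|C|$ & $|C|^{2/3}$ & $|C|^{\ee}$\\
hyperbolic/hyperbolic & $|C|^{3/2}$ & $|C|^{2/3}$ & $|C|^{\ee}$\\
the five elliptic types & & $|C|^{2/3}$ & $|C|^{\ee}$
\end{tabular}
\end{center}

\subsection{Definitions}

Our notation follows \cite{OT}. Adjoining $-I$ to $\G$ changes none of the quantities below, so we assume that $-I\in\G$. Let $\xi$ be one of the following three objects, with stabilizer $\G_\xi$ and scaling matrix $\sigma_\xi$.
\begin{enumerate}
\item A cusp $\ca$. Here $\sigma_\ca\in\SL_2(\R)$ sends $\infty$ to $\ca$, and $\G_\ca$ is generated by $-I$ and $T_\ca:=\sigma_\ca\mat1101\sigma_\ca^{-1}$.
\item The ordered pair $\eta=(\eta_1,\eta_2)$ of fixed points of a hyperbolic element. Here $\sigma_\eta\in\SL_2(\R)$ sends $0,\infty$ to $\eta_1,\eta_2$, and $\G_\eta$ is generated by $-I$ and a hyperbolic element $\g_\eta$ of translation length $\ell_\eta$.
\item Any point $z\in\H$. Here $\sigma_z:=\tau_z\kappa\in\SL_2(\C)$, where $\tau_z\in\SL_2(\R)$ sends $i$ to $z$ and $\kappa:=\frac{1-i}2\mat{i}{i}{-1}{1}$. Thus $\sigma_z$ sends $0,\infty$ to $z,\overline z$.
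\end{enumerate}
In the last two cases $\sigma_\xi^{-1}\G_\xi\sigma_\xi$ consists of diagonal matrices.

\begin{adef}
Let $\xi$ and $\chi$ be two such objects. For $\g\in\G$ write $\sigma_\xi^{-1}\g\sigma_\chi=\mat abcd$. The {\em modulus} of the double coset $\G_\xi\g\G_\chi$ is
\[
\begin{cases}
|c| & \text{if $\xi$ and $\chi$ are both cusps},\\
ac & \text{if only $\chi$ is a cusp},\\
cd & \text{if only $\xi$ is a cusp},\\
ad & \text{if neither is a cusp}.
\end{cases}
\]
Let $\cN_{\xi\chi}(C)$ be the number of double cosets with modulus $C$.
\end{adef}

Each of Good's sums adds numbers of absolute value $1$ over double cosets with a given modulus. For example,
\begin{align*}
S_{\ca\cb}(m,n;C)&=\sum \e\left(m\frac ac+n\frac dc\right),\\
S_{\eta\ca}(m,n;C)&=\sum \e\left(\frac m{\ell_\eta}\log\left|\frac ac\right|+n\left(\frac b{2a}+\frac d{2c}\right)\right),\\
S_{\eta\eta'}(m,n;C,\alpha,\beta)&=\sum \e\left(\frac m{2\ell_\eta}\log\left|\frac{ab}{cd}\right|+\frac n{2\ell_{\eta'}}\log\left|\frac{ac}{bd}\right|\right),
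\end{align*}
where in the last sum $ac$ and $cd$ have the prescribed signs $\alpha$ and $\beta$. Hence $\cN_{\xi\chi}(C)$ bounds the sums uniformly in $m$ and $n$, and also bounds their versions with a unitary multiplier system.

\subsection{Main results}

The exponents $A$ and the implied constants below may depend on $\G$, $\xi$ and $\chi$.

\begin{theorem}\label{mainpp}
Let $\G$ be any Fuchsian group of the first kind, with cusps $\ca$ and $\cb$. There is a constant $A$ so that
\begin{equation}\label{ppbound}
\cN_{\ca\cb}(C)\ll C(\log C)^A \qquad (C\gqs 3).
\end{equation}
If the entries of $\G$ are integers of a number field $K\subset\R$ with $r$ archimedean places, then we may take $A=\max(r-2,0)$.
\end{theorem}

\begin{theorem}\label{mainhh}
Let $\G$ be any Fuchsian group of the first kind, and suppose that $\xi$ and $\chi$ are not both cusps. There is a constant $A$ so that
\begin{equation}\label{hhbound}
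\cN_{\xi\chi}(C)\ll \exp\left(A\frac{\log|C|}{\log\log|C|}\right) \qquad (|C|\gqs 3).
\end{equation}
\end{theorem}

These are proved in Sections \ref{secpp} and \ref{sechh}. We see in Section \ref{secex} that the power of $C$ in \eqref{ppbound} cannot be lowered in general, and that \eqref{hhbound} is sharp for $\cN_{\eta\ca}$ apart from the value of $A$. The first theorem gives a bound of Weil's strength at every modulus, for almost all $m$.

\begin{cor}\label{weil}
For $C\gqs 3$, $n\in\Z$ and any set $J$ of at least $C^2$ consecutive integers,
\[
\frac1{\# J}\sum_{m\in J}|S_{\ca\cb}(m,n;C)|^2\ll C(\log C)^A .
\]
\end{cor}

Both theorems may be read geometrically. Let $F_\xi\subset\H$ be the horoball $\sigma_\ca\{\Im z\gqs 1\}$, the geodesic joining $\eta_1$ to $\eta_2$, or the point $z$, according to the type of $\xi$. A {\em common perpendicular} from $\xi$ to $\chi$ is the projection to $\G\backslash\H$ of the shortest arc from $F_\xi$ to some $\g F_\chi$.

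\begin{cor}\label{geo}
The number of common perpendiculars from $\xi$ to $\chi$ with a given length $L\gqs 3$ is $O(e^{L/2}L^A)$ if both are cusps, and $O(e^{AL/\log L})$ otherwise.
\end{cor}

The second bound applies to the number of points of an orbit $\G w$ on the circle of radius $L$ about a fixed $z$. By doubling, it also applies to the multiplicities in the orthospectrum of any hyperbolic surface of finite area with compact geodesic boundary.

The proofs replace $\G$ by an isomorphic copy over a number field, in which equal moduli stay equal. Theorem \ref{mainhh} then comes down to the divisor bound. Theorem \ref{mainpp} is a problem about incidences between $O(C)$ points and $O(C)$ lines, for which the Szemer\'edi--Trotter theorem \cite{ST83} gives $C^{4/3}$ again. We compare the arithmetic heights of the point and the line in each incidence. The one with the larger height almost determines the other, and we never need to know which one that is.

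For $\SL_2(\Z)$ this step amounts to the familiar fact that $a/c$ is almost determined by $c$ and the first half of its continued fraction, as used in \cite{MMS20}. Algebraic specialization followed by the product formula is also used in the recent work \cite{OA26} on unit distances. Galois conjugates of Fuchsian groups are used in \cite{BS04} and \cite{BCDT25} to show that mean multiplicities of lengths of closed geodesics can be exponentially large.

\begin{remark}{\rm
We do not prove cancellation in an individual sum $S_{\ca\cb}(m,n;C)$, and we do not improve Good's error term for sums over $C$. Our method also does not give the analog of Corollary \ref{geo} for closed geodesics of equal length.}
\end{remark}

\section{Good's moduli and hyperbolic distances}\label{secgood}

Throughout, $\|\cdot\|$ is the largest absolute value of the entries of a vector or matrix. For $g\in\SL_2(\R)$ we have $\dist(i,gi)=2\log\|g\|+O(1)$.

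\begin{lemma}\label{dict}
Let $\G_\xi\g\G_\chi$ have modulus $C$ and put $L:=\dist(F_\xi,\g F_\chi)$. If $|C|\gqs 3$ then $L>0$. When $L>0$ we have
\begin{align*}
e^L&=C^2 && \text{for two cusps},\\
e^L&=2|C| && \text{for exactly one cusp},\\
\cosh L&=|2C-1| && \text{for two hyperbolic pairs or two points},\\
\sinh L&=|2C-1| && \text{for a hyperbolic pair and a point}.
\end{align*}
In each case, a given $L$ arises from at most two values of $C$.
\end{lemma}

\begin{proof}
Let $M=\mat abcd=\sigma_\xi^{-1}\g\sigma_\chi$. For two cusps and $c\neq 0$, the set $M\{\Im z\gqs 1\}$ is a disc of diameter $1/c^2$ tangent to $\R$. For two points, $M$ lies in $\text{\rm SU}(1,1)$ and moves the center of the unit disc a distance $L$, so $ad=|d|^2=\cosh^2(L/2)$.

In the other cases we may assume, on replacing $\g$ by $\g^{-1}$ and exchanging $\xi$ and $\chi$ if necessary, that $\xi$ is not a cusp and $\chi$ is not a point. Put $p:=M^{-1}0=-b/a$ and $q:=M^{-1}\infty=-d/c$. Then $\sigma_\chi^{-1}\g^{-1}F_\xi$ is either the geodesic from $p$ to $q$, or the point $p=\overline q$, and
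\[
p-q=\frac1{ac},\qquad \frac{p+q}{p-q}=1-2ad .
\]
Both numbers are real for a geodesic and purely imaginary for a point. The highest point of this set has imaginary part $|p-q|/2$, which settles the case where $\chi$ is a cusp. If $\chi$ is hyperbolic then $L$ is the distance from the set to the imaginary axis. The ratio $|p+q|/|p-q|$ is $\cosh L$ for a geodesic with $pq>0$, and is $\sinh L$ for a point.
\end{proof}

Corollary \ref{geo} follows from Lemma \ref{dict} and the two theorems.

\begin{lemma}\label{reps}
Every double coset with modulus $|C|\gqs 3$ has a representative $\g$ with $\|\g\|\ll|C|$.
\end{lemma}

\begin{proof}
The group $\G_\xi$ acts on the boundary of $F_\xi$ in $\H$ with compact quotient, and similarly for $\chi$. So we may choose $\g$ in its double coset so that the shortest arc from $F_\xi$ to $\g F_\chi$ starts within $O(1)$ of $i$ and ends within $O(1)$ of $\g i$. Then $\dist(i,\g i)\lqs L+O(1)$, and Lemma \ref{dict} applies.
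\end{proof}

\section{Fuchsian groups and number fields}\label{secnf}

\subsection{An algebraic copy of $\G$}

Fix $\xi$ and $\chi$. Let $R\subset\R$ be the ring generated by $1/2$, the entries of the elements of $\G$, and the entries of $\sigma_\xi$ and $\sigma_\chi$, using $\tau_z$ in place of $\sigma_z$ for a point. This ring is finitely generated because $\G$ is. We write $x^\theta$ for the image of a number, vector or matrix $x$ under a ring homomorphism $\theta$.

We need the classical stability theorem, in the following special case of \cite[Sect. 9]{Ma74}. Let $\G_1$ be a torsion-free Fuchsian group of the first kind. Suppose that a homomorphism $\G_1\to\PSL_2(\C)$ sends parabolic elements to parabolic elements and is sufficiently close to the inclusion on a finite set of generators. Then it is injective with discrete image.

\begin{prop}\label{special}
There is a ring homomorphism $\theta:R\to\overline\Q\cap\R$ so that $\g\mapsto\g^\theta$ is injective on $\G$ and has discrete image in $\SL_2(\R)$.
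\end{prop}

\begin{proof}
Write $R=\Z[t_1,\dots,t_n]$. The ideal of integer polynomials vanishing at $t=(t_1,\dots,t_n)$ has finitely many generators. They have a common real zero, namely $t$, in any open box about $t$ with rational vertices. By the Tarski--Seidenberg principle \cite[Chap. 5]{BCR98} they have a common zero $t'$ in the same box with real algebraic coordinates. Then $t\mapsto t'$ defines a ring homomorphism $\theta$.

Let $\G_1\subset\G$ be torsion-free of finite index. If the box is small then $\g\mapsto\g^\theta$ is close to the inclusion on generators of $\G_1$. The condition that a matrix has trace $\pm2$ is preserved by $\theta$. Every parabolic element of $\G_1$ is conjugate to a nonzero power of one of finitely many parabolic elements, and for a small box these are not sent to $\pm I$. So parabolic elements stay parabolic, and $\theta$ is injective on $\G_1$ with discrete image.

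It follows that $\G^\theta$ is discrete and that the kernel of $\theta$ on $\G$ is a finite normal subgroup. Such a subgroup lies in $\{\pm I\}$, and $(-I)^\theta=-I$.
\end{proof}

Note that $\theta$ is chosen once, independently of $C$. Extend it to $R[i]$ by $i^\theta=i$. Choose a number field $K$ and a finite set $\Sigma$ of its places, including the archimedean ones, so that the image of $R[i]$ lies in the ring $\cO$ of $\Sigma$-integers.

For the last statement of Theorem \ref{mainpp} we make a different choice, which we call the {\em integral case}. There $K$ is the given field, $\Sigma$ is its set of archimedean places, $R=\cO$, and $\theta$ is the identity.

We refer to \cite[Chap. 1]{BG06} for heights and for the unit theorem. Normalize the absolute values of $K$ so that $\prod_v|t|_v=1$ for $t\neq0$. Then $|s+t|_v\lqs 4\max(|s|_v,|t|_v)$ at every place, and
\begin{equation}\label{prod}
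\prod_{v\in\Sigma}|t|_v\gqs 1\qquad (0\neq t\in\cO).
\end{equation}
Let $\|\cdot\|_v$ be the maximum of $|\cdot|_v$ over the entries of a vector or matrix.

\subsection{Growth at the places of $K$}

Fix an integer $Y_0\gqs1$ so large that the open horoballs $U_\cc:=\sigma_\cc\{\Im z>Y_0\}$, for all cusps $\cc$, are pairwise disjoint and do not contain $i$; see \cite[Chap. 2]{Iw97}. Their complement $\H_0$ has compact quotient by $\G$. So there is a $D\gqs1$ such that each point of $\H_0$ is within distance $D$ of the orbit $\G i$. The next estimate is of a type that goes back to Eichler \cite{Ei65}.

\begin{lemma}\label{growth}
There is a constant $B$ so that $\|\g^\theta\|_v\ll\|\g\|^B$ for all $\g\in\G$ and $v\in\Sigma$.
\end{lemma}

\begin{proof}
The function $f(\g):=\log(4\|\g^\theta\|_v)$ satisfies $f(\g\delta)\lqs f(\g)+f(\delta)$. Take one cusp $\cc$ from each equivalence class. The matrix $T_\cc^\theta$ has trace $2$, so $(T_\cc^k)^\theta=I+k(T_\cc^\theta-I)$ and
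\begin{equation}\label{parab}
f(T_\cc^k)\lqs 2\log(1+|k|)+O(1)=\dist(i,T_\cc^ki)+O(1).
\end{equation}

Let the geodesic segment from $i$ to $\g i$ have length $\ell$. Put $z_0=i$, and let $z_{j+1}$ be the first point of the segment that lies in $\H_0$ and is at least distance $1$ beyond $z_j$. If less than distance $1$ remains then put $z_{j+1}=\g i$. We reach $z_n=\g i$ with $n\lqs \ell+1$. Choose $\g_j\in\G$ with $\dist(z_j,\g_ji)\lqs D$, taking $\g_0=I$ and $\g_n=\g$. We claim that
\begin{equation}\label{step}
f(\g_j^{-1}\g_{j+1})\lqs \dist(z_j,z_{j+1})+O(1).
\end{equation}

If $\dist(z_j,z_{j+1})\lqs1$ then $\g_j^{-1}\g_{j+1}$ lies in a fixed finite set and \eqref{step} is clear. Otherwise the point at distance $1$ beyond $z_j$ lies in a horoball $\delta U_\cc$ with $\delta\in\G$. Then $z_{j+1}$ is on the boundary of this horoball and $z_j$ is within distance $1$ of the boundary. Each boundary point is within $O(1)$ of $\delta T_\cc^ki$ for some $k$. Therefore $\g_j=\delta T_\cc^k\alpha$ and $\g_{j+1}=\delta T_\cc^{k'}\beta$, with $\alpha$ and $\beta$ in a fixed finite set. Now $\g_j^{-1}\g_{j+1}=\alpha^{-1}T_\cc^{k'-k}\beta$, and \eqref{parab} gives \eqref{step}.

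Summing over $j$ shows that $f(\g)\lqs O(\ell+1)$, as required.
\end{proof}

\subsection{Cusp vectors}

For a cusp $\ca$ let $x_\ca$ be the first column of $\sigma_\ca$. It spans the kernel of $T_\ca-I$. In the integral case this kernel is defined over $K$, and we replace $x_\ca$ by a positive multiple in $\cO^2$. Put
\[
V_\ca:=\G x_\ca\subset\R^2 .
\]
Since $\G_\ca=\pm\langle T_\ca\rangle$, parallel vectors in $V_\ca$ are equal up to sign.

\begin{lemma}\label{vectors}
Let $\ca$ and $\cc$ be fixed cusps.
\begin{enumerate}
\item If $x\in V_\ca$ and $y\in V_\cc$ are not parallel then $|\det(x,y)|\gg1$.
\item Uniformly for $g\in\SL_2(\R)$ and $T\gqs1$, there are $O(T^2)$ vectors $x\in V_\ca$ with $\|g^{-1}x\|\lqs T$.
\end{enumerate}
Suppose further that $\ca$ is $\xi$ or $\chi$, so that $x_\ca^\theta$ is a nonzero vector in $\cO^2$.
\begin{enumerate}
\setcounter{enumi}{2}
\item If $x,x'\in V_\ca$ have parallel images under $\theta$ then $x'=\pm x$. In particular, $\theta$ is injective on $V_\ca$.
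\item For $x\in V_\ca$ and $v\in\Sigma$ we have $\bigl|\log\|x^\theta\|_v\bigr|\ll\log(2+\|x\|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the determinant is a fixed multiple of the lower left entry $c$ of a matrix in $\sigma_\ca^{-1}\G\sigma_\cc$. This matrix sends $\{\Im z>Y_0\}$ to a disc of diameter $1/(c^2Y_0)$. The horoballs are disjoint, so $|c|\gqs1/Y_0$. By (i), distinct lines spanned by the vectors $g^{-1}x$ in (ii) make angles $\gg T^{-2}$. Each line carries at most two of the vectors, and (ii) follows.

For (iii) we may assume that $x=x_\ca$ and $x'=\g x_\ca$. Then $T_\ca^\theta$ and $(\g T_\ca\g^{-1})^\theta$ fix the same nonzero vector, so they commute. By injectivity of $\theta$ on $\G$, the parabolic elements $T_\ca$ and $\g T_\ca\g^{-1}$ commute. Hence $\g\ca=\ca$ and $x'=\pm x$.

For (iv), note that $\|x\|\gg1$, by (i) applied to $x$ and two fixed independent vectors of $V_\ca$. Write $x=\g x_\ca$. Replacing $\g$ by $\g T_\ca^k$ adds $k$ times the first column of $\g\sigma_\ca$ to the second, so we may arrange that $\|\g\|\ll\|x\|+1/\|x\|\ll\|x\|$. Now apply Lemma \ref{growth} to $\g$ and $\g^{-1}$ in the equations $x^\theta=\g^\theta x_\ca^\theta$ and $x_\ca^\theta=(\g^{-1})^\theta x^\theta$.
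\end{proof}

\section{The parabolic/parabolic Kloosterman sum}\label{secpp}

\subsection{An incidence bound over number fields}

\begin{lemma}\label{box}
Let $E\gqs1$, and let $B_v>0$ for $v\in\Sigma$ satisfy $\prod_{v\in\Sigma}B_v\lqs E$. The number of $t\in\cO$ with $|t|_v\lqs B_v$ for all $v\in\Sigma$ is bounded in terms of $K$, $\Sigma$ and $E$ only.
\end{lemma}

\begin{proof}
Suppose that $t_0\neq0$ is one such element. By \eqref{prod} we have $|t_0|_v\gqs B_v/E$ for each $v\in\Sigma$. So any other such $t$ has $|t/t_0|_v\lqs E$ for $v\in\Sigma$, while
\[
\prod_{v\notin\Sigma}\max(1,|t/t_0|_v)\lqs\prod_{v\notin\Sigma}|t_0|_v^{-1}=\prod_{v\in\Sigma}|t_0|_v\lqs E .
\]
Thus $t/t_0$ has height at most $E^{\#\Sigma+1}$. By Northcott's theorem, $K$ has only finitely many elements of bounded height.
\end{proof}

By a {\em size function} at $v$ we mean a map $n_v:K^2\to\R_{\gqs0}$, vanishing only at $0$, such that
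\[
n_v(tx)=|t|_v\,n_v(x),\qquad n_v(x+x')\lqs4\max\bigl(n_v(x),n_v(x')\bigr).
\]
For example, $\|\cdot\|_v$ is a size function.

\begin{prop}\label{incidence}
Let $x_0,y_0\in\cO^2$ be nonzero, and let $\mathcal X\subset\SL_2(\cO)x_0$ and $\mathcal Y\subset\SL_2(\cO)y_0$ be finite. For each $v\in\Sigma$ suppose that a size function $n_v$ satisfies
\[
\bigl|\log n_v(x)-\log n_v(y)\bigr|\lqs L_v\qquad(x\in\mathcal X,\ y\in\mathcal Y).
\]
Then, for any $\Delta\in K$ and any $v_0\in\Sigma$,
\[
\#\bigl\{(x,y)\in\mathcal X\times\mathcal Y \ \big|\ \det(x,y)=\Delta\bigr\}\ll(\#\mathcal X+\#\mathcal Y)\prod_{v\in\Sigma,\ v\neq v_0}(1+L_v),
\]
with an implied constant depending only on $K$, $\Sigma$, $x_0$ and $y_0$.
\end{prop}

\begin{proof}
Put $H(x):=\prod_{v\in\Sigma}n_v(x)$. Every pair has $H(x)\lqs H(y)$ or $H(y)\lqs H(x)$. By symmetry it is enough to fix $y$ and show that there are $O\bigl(\prod_{v\neq v_0}(1+L_v)\bigr)$ solutions $x$ with $H(x)\lqs H(y)$.

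For such an $x$ set $\rho_v:=n_v(x)/n_v(y)$, so that $\prod_{v\in\Sigma}\rho_v\lqs1$. Divide the solutions into classes according to the integers $j_v:=\lceil\log\rho_v\rceil$ for $v\neq v_0$. There are $O\bigl(\prod_{v\neq v_0}(1+L_v)\bigr)$ classes, and we show that each has $O(1)$ elements. Within one class we have $\rho_v\lqs B_v$ for every $v\in\Sigma$, where
\[
B_v:=e^{j_v}\quad(v\neq v_0),\qquad B_{v_0}:=\prod_{v\neq v_0}e^{1-j_v}.
\]
The product of all the $B_v$ is $e^{\#\Sigma-1}$.

Fix $x'$ in the class. Any other member $x$ has $\det(x-x',y)=0$, so that $x=x'+ty$ with $t\in K$, and
\[
|t|_v=\frac{n_v(x-x')}{n_v(y)}\lqs4B_v\qquad(v\in\Sigma).
\]
Write $y=My_0$ with $M\in\SL_2(\cO)$, and let $u$ be a nonzero entry of $y_0$. Since $ty_0=M^{-1}(x-x')$ lies in $\cO^2$, we have $ut\in\cO$. Lemma \ref{box}, with the bounds $4|u|_vB_v$, leaves $O(1)$ choices for $ut$ and hence for $x$.
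\end{proof}

\subsection{Double cosets in the parabolic/parabolic case}

If $\sigma_\ca^{-1}\g\sigma_\cb=\mat abcd$ then $\det(x_\ca,\g x_\cb)=\mu c$, for a constant $\mu>0$ which is $1$ except possibly in the integral case. Put $\Delta:=\mu C$ and
\[
P(C):=\bigl\{(x,y)\in V_\ca\times V_\cb\ \big|\ \det(x,y)=\Delta\bigr\}.
\]
Choose the sign of $\g$ so that $c>0$. The map $\g\mapsto(x_\ca,\g x_\cb)$ then identifies the double cosets of modulus $C$ with the orbits of $\G$ on $P(C)$. So $\cN_{\ca\cb}(C)$ is the number of these orbits. We may assume that $P(C)$ is not empty, so that $\Delta\in R$.

For $(x,y)\in P(C)$ let $h\in\SL_2(\R)$ have the columns $x/\sqrt\Delta$ and $y/\sqrt\Delta$. Define the {\em midpoint} of the pair to be
\[
w(x,y):=hi\in\H .
\]
Clearly $w(\g x,\g y)=\g w(x,y)$ for $\g\in\G$. For $g\in\SL_2(\R)$ let $P(C,g)$ be the set of pairs in $P(C)$ whose midpoint is within distance $D$ of $gi$. For these pairs $g^{-1}h$ has bounded entries and determinant $1$. Hence, uniformly in $g$,
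\begin{equation}\label{size}
\|g^{-1}x\|\asymp\|g^{-1}y\|\asymp C^{1/2}\qquad\bigl((x,y)\in P(C,g)\bigr).
\end{equation}

\begin{prop}\label{local}
Let $A=\#\Sigma-1$, or $A=\max(r-2,0)$ in the integral case. If $\|g\|\ll C^{1/2}$ then
\[
\#P(C,g)\ll C(\log C)^A .
\]
\end{prop}

\begin{proof}
Let $\mathcal X$ and $\mathcal Y$ consist of the vectors $x^\theta$ and $y^\theta$, respectively, for $(x,y)\in P(C,g)$. By \eqref{size} and Lemma \ref{vectors}(ii), both sets have $O(C)$ elements. By Lemma \ref{vectors}(iii), $\theta$ maps $P(C,g)$ injectively into the pairs in $\mathcal X\times\mathcal Y$ with determinant $\Delta^\theta$. Also $\|x\|,\|y\|\ll C$. So Lemma \ref{vectors}(iv) lets us apply Proposition \ref{incidence} with $n_v=\|\cdot\|_v$ and $L_v\ll\log C$. This proves the bound with $A=\#\Sigma-1$.

It remains to treat the integral case with $r\gqs2$. Let $v_1$ be the place given by the inclusion $K\subset\R$, and use the size function $n_{v_1}(x):=\|g^{-1}x\|$ there. By \eqref{size} we have $L_{v_1}\ll1$. Choosing $v_0\neq v_1$ leaves $r-2$ logarithmic factors.
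\end{proof}

\subsection{The bounds for $S_{\ca\cb}(m,n;C)$}

\begin{proof}[Proof of Theorem \ref{mainpp}]
An orbit with midpoints in $\H_0$ meets $P(C,I)$. By Proposition \ref{local} there are $O(C(\log C)^A)$ such orbits.

Every other orbit contains a pair with
\begin{equation}\label{height}
Y<\Im\bigl(\sigma_\cc^{-1}w(x,y)\bigr)\lqs2Y,
\end{equation}
where $\cc$ is one of the finitely many inequivalent cusps and $Y=2^jY_0$ for some $j\gqs0$. Fix $\cc$ and $Y$, and put $g:=\sigma_\cc\mat{\sqrt Y}00{1/\sqrt Y}$. Applying powers of $T_\cc$, we find $Y$ distinct pairs in the orbit that satisfy both \eqref{height} and $0\lqs\Re(\sigma_\cc^{-1}w(x,y))<Y$. Their midpoints are within distance $1$ of $gi=\sigma_\cc(iY)$, so all of them lie in $P(C,g)$.

In such a pair, at least one of $x$ and $y$ is not parallel to $x_\cc$. Since $\|g^{-1}x_\cc\|\asymp Y^{-1/2}$, Lemma \ref{vectors}(i) and \eqref{size} give $1\ll(C/Y)^{1/2}$. Thus $\|g\|\ll C^{1/2}$ and Proposition \ref{local} applies. The number of orbits for this $\cc$ and $Y$ is therefore at most
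\[
\frac{\#P(C,g)}Y\ll\frac{C(\log C)^A}Y .
\]
Summing over $\cc$ and $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weil}]
The first columns of the matrices in $\sigma_\ca^{-1}\G\sigma_\cb$ form a fixed multiple of $\sigma_\ca^{-1}V_\cb$. Hence distinct double cosets give distinct values of $a/c\bmod1$. By Lemma \ref{vectors}(i), those of modulus $C$ are at least $\delta\gg C^{-2}$ apart. For points $\alpha_j$ that are $\delta$-spaced modulo $1$, the dual form of the large sieve inequality \cite[Thm. 7.7]{IK04} is
\[
\sum_{m\in J}\Bigl|\sum_j u_j\,\e(m\alpha_j)\Bigr|^2\lqs(\#J+\delta^{-1})\sum_j|u_j|^2 .
\]
With $\alpha_j=a/c$ and $u_j=\e(nd/c)$, the right side is $O(\#J\cdot\cN_{\ca\cb}(C))$. Now use Theorem \ref{mainpp}.
\end{proof}

\section{The hyperbolic and elliptic Kloosterman sums}\label{sechh}

\subsection{A divisor bound}

Write $\Lambda(X):=\log X/\log\log X$. The next lemma is the standard count of integral points on a hyperbola.

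\begin{lemma}\label{divisor}
Let $0\neq E\in\cO$ and $X\gqs16$. The number of pairs $(s,t)\in\cO^2$ with $st=E$ and $|s|_v,|t|_v\lqs X$ for all $v\in\Sigma$ is at most $\exp(O(\Lambda(X)))$, uniformly in $E$.
\end{lemma}

\begin{proof}
If there is a solution then the ideal $E\cO$ has norm $N=\prod_{v\in\Sigma}|E|_v\lqs X^{2\#\Sigma}$. It has at most $\tau(N)^{[K:\Q]}$ ideal divisors, where $\tau$ is the divisor function, and $\tau(N)\lqs\exp(O(\Lambda(X)))$ by \cite[Thm. 317]{HW}. The ideal $s\cO$ is one of these divisors and determines $s$ up to a unit of $\cO$.

By \eqref{prod} we have $X^{1-\#\Sigma}\lqs|s|_v\lqs X$. So two solutions with the same ideal differ by a unit $u$ with $\bigl|\log|u|_v\bigr|\ll\log X$ for all $v\in\Sigma$. The unit theorem shows that there are $O((\log X)^{\#\Sigma-1})$ such units.
\end{proof}

We now prove Theorem \ref{mainhh}. In each double coset of modulus $C$ choose a representative $\g$ as in Lemma \ref{reps}, and write $M=\mat abcd=\sigma_\xi^{-1}\g\sigma_\chi$. The entries of $M$ lie in $R[i]$, and so does $C$. By Lemma \ref{growth},
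\begin{equation}\label{entries}
M^\theta\in\SL_2(\cO),\qquad \|M^\theta\|_v\ll|C|^B\quad(v\in\Sigma).
\end{equation}
The map $\theta$ need not be injective on $R[i]$, so we must allow for $C^\theta$ being $0$ or $1$.

\subsection{The cases with one cusp}

Inversion in $\G$ shows that $\cN_{\ca\xi}(C)=\cN_{\xi\ca}(-C)$, so we may assume that $\chi=\ca$ is the cusp. The first column of $M$ is $\sigma_\xi^{-1}x$ for $x=\g x_\ca\in V_\ca$. The vector $x$ determines the double coset. By Lemma \ref{vectors}(iii), $x$ is in turn determined by the pair $(a^\theta,c^\theta)$, which satisfies
\[
a^\theta c^\theta=C^\theta .
\]
If $C^\theta\neq0$ then Lemma \ref{divisor} and \eqref{entries} give \eqref{hhbound}. If $C^\theta=0$ then $x^\theta$ is parallel to a column of $\sigma_\xi^\theta$, and Lemma \ref{vectors}(iii) leaves at most four choices for $x$.

\subsection{The cases with no cusp}

Now we have the two equations
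\[
a^\theta d^\theta=C^\theta,\qquad b^\theta c^\theta=C^\theta-1 .
\]
If $C^\theta\neq0,1$ then two applications of Lemma \ref{divisor} leave at most $\exp(O(\Lambda(|C|)))$ choices for $M^\theta$. By Proposition \ref{special}, $M^\theta$ determines $\g$, and \eqref{hhbound} follows.

Suppose that $C^\theta$ is $0$ or $1$. Then some entry of $M^\theta$ vanishes, and so $\g^\theta p=q$ for some
\[
p\in\{\sigma_\chi^\theta0,\ \sigma_\chi^\theta\infty\},\qquad q\in\{\sigma_\xi^\theta0,\ \sigma_\xi^\theta\infty\}.
\]
For each of the four choices of $(p,q)$, these $\g$ lie in a single left coset of
\[
G_p:=\{\delta\in\G\ |\ \delta^\theta p=p\}.
\]
The group $G_p$ contains $\G_\chi$, because $\theta$ sends diagonal matrices to diagonal matrices. It is enough to show that the index is finite, since then only $O(1)$ double cosets occur.

If $\chi$ is a point $z$ then $p=\tau_z^\theta(\pm i)$ is not real. So $G_p$ is finite, by Proposition \ref{special}. If $\chi$ is a hyperbolic pair $\eta$, note that $G_p^\theta$ is conjugate to a group of triangular matrices. Hence $G_p$ is solvable, and is an elementary Fuchsian group containing $\g_\eta$. It therefore preserves the axis of $\g_\eta$, and $[G_p:\G_\eta]\lqs2$. This completes the proof of Theorem \ref{mainhh}. \qed

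\section{Examples}\label{secex}

\subsection{The modular group}

For $\G=\SL_2(\Z)$ we have $\cN_{\infty\infty}(C)=C-1$ whenever $C$ is prime. So the power of $C$ in Theorem \ref{mainpp} is best possible.

Next take $\eta=(-\sqrt2,\sqrt2)$. As computed in \cite[Sect. 5]{OT}, the double coset $\G_\eta\mat efgh\G_\infty$ has modulus $-(e^2-2g^2)/(2\sqrt2)$. It follows that $\cN_{\eta\infty}(-N/(2\sqrt2))$ counts the numbers $e+g\sqrt2$ of norm $N$ with $\gcd(e,g)=1$, up to units of norm $1$.

Let $N$ be the product of the first $s$ primes congruent to $\pm1\bmod8$. These primes split in $\Z[\sqrt2]$, which has class number one and a unit of norm $-1$. Therefore
\[
\cN_{\eta\infty}\left(\frac{-N}{2\sqrt2}\right)=2^s=\exp\left((\log2+o(1))\frac{\log N}{\log\log N}\right),
\]
and the shape of the bound \eqref{hhbound} cannot be improved.

\subsection{Hecke triangle groups}

For $q\gqs3$ put $\lambda=2\cos(\pi/q)$, and let $\G$ be generated by $\mat1\lambda01$ and $\mat0{-1}10$. This group is non-arithmetic unless $q$ is $3$, $4$ or $6$. Its entries are integers of the totally real field $\Q(\lambda)$, of degree $\varphi(2q)/2$. Theorem \ref{mainpp} gives
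\[
S_{\infty\infty}(m,n;C)\ll C(\log C)^{\max(\varphi(2q)/2-2,\,0)}
\]
uniformly in $m$ and $n$.

For $q=5$ we obtain $S_{\infty\infty}(m,n;C)\ll C$, just as for the modular group. Counting residue classes does not show this. The group contains $\mat10{k\lambda}1$ for every $k\in\Z$, and for $k\neq0$ the ring $\Z[\lambda]$ has $k^2$ classes modulo $k\lambda$.

\end{document}
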